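# Minimal surfaces of large Morse index by a weighted Frankel argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved that a closed 3-manifold with a bumpy metric of positive Ricci curvature contains only finitely many closed embedded minimal surfaces of index at most $N$, and hence contains minimal surfaces of arbitrarily large index. We give a short proof. One application of the maximum principle shows that the sheets of a minimal surface cannot approach each other when its curvature concentrates at only finitely many points. No laminations are needed, and one-sided surfaces need no separate treatment.

## 1. Introduction

Throughout, $(M^3,g)$ is closed and connected, with positive Ricci curvature. Surfaces are smooth and may be one-sided. The Morse index and Jacobi fields refer to sections of the normal bundle. The metric is *bumpy* if no closed embedded minimal surface has a nonzero Jacobi field.

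**Theorem A** (Li–Zhou [LZ, Theorems 1.1 and 1.2]). *Suppose $g$ is bumpy. For every $N$, there are only finitely many closed embedded minimal surfaces of index at most $N$. Consequently, $M$ contains closed embedded minimal surfaces of arbitrarily large index.*

We deduce this from a compactness theorem, also known [CKM], which does not require bumpiness.

**Theorem B.** *Every sequence of closed embedded minimal surfaces in $M$ with bounded index has a subsequence that converges smoothly, with multiplicity one, to a closed embedded minimal surface.*

### Previous proofs

The difficulty is that no bound on area or genus is assumed. Compactness under a genus bound is due to Choi and Schoen [CS], and under both area and index bounds to Sharp [Sh].

- Li and Zhou [LZ] pass to a singular limit lamination. They distinguish accumulating and isolated leaves, proper and improper leaves, multiplicities, and orientability. They use the removable singularity theorem of Meeks–Pérez–Ros and the theory of complete stable surfaces. Carlotto [Car] extends the lamination method to positive scalar curvature.
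- Chodosh, Ketover and Maximo [CKM] bound area and genus in terms of the index in positive scalar curvature, by a multiscale blow-up analysis and surgery.
- Caniato [Can] recently proved that $\operatorname{genus}\le 8\operatorname{index}$ for orientable two-sided minimal immersions when $\mathrm{Ric}>0$, using Riemann–Roch and balanced maps to projective space. Combined with [CS], this is the shortest earlier route I know in the two-sided case. The theorem of [CS] in turn uses the Choi–Wang and Yang–Yau eigenvalue estimates and a removable singularity theorem. For one-sided surfaces, Caniato's estimate contains an area term, so it does not by itself give Theorem A.
- Much deeper min-max theory produces minimal surfaces of prescribed index for generic metrics; see [ChM].

### What is new

The new ingredient is Proposition 3. Let $r$ be the distance to a finite set and $A$ the second fundamental form. The proposition says:

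> If $|A|\le\Lambda/r$ on a closed embedded minimal surface, then its sheets are at least $cr$ apart.

The square root of the distance between two nearby sheets is a supersolution of $\Delta_\Sigma+1$, while a bounded perturbation of $\log r$ is a strict subsolution. We compare the two at a single point.

This estimate gives the area bound, multiplicity one, and smoothness at the concentration points. The proof does not use [CS] or [Sh], laminations, genus bounds, eigenvalue estimates or double covers. Unlike [Can], it gives no explicit dependence on the index. It does give a volume bound in higher dimensions (Section 5).

The unweighted comparison goes back to Frankel [F]; see Petersen–Wilhelm [PW] for the version with distance functions, and Howard [H]. Two-point maximum principles that exploit embeddedness appear in work of Andrews [An] and Brendle [B]. Colding and Minicozzi [CM2] study differential inequalities for the distance between minimal hypersurfaces. Lemma 4 is a form of an estimate in [CKM], and the final Jacobi field argument is standard.

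### Results used

Besides basic Riemannian geometry and Schauder estimates, we use three results.

**(S) Schoen's estimate** ([Sc]; [CM1, Corollary 2.11]). There are $r_0,C_0>0$, depending only on $(M,g)$, with the following property. If $\Sigma$ is a closed embedded minimal surface, $x\in\Sigma$, $0<\rho\le r_0$, and $\Sigma\cap B_\rho(x)$ is stable, then $|A|(x)<C_0/\rho$. We take $r_0$ below the injectivity radius. Then $\Sigma\cap B_\rho(x)$ is automatically two-sided, being properly embedded in a ball.

**(V) Monotonicity and Allard's theorem** ([Al]; [Si]). A sequence of closed embedded minimal surfaces of bounded area subconverges to a stationary integral varifold $V$, and to $\operatorname{spt}V$ in Hausdorff distance. At each $p\in\operatorname{spt}V$, some sequence of dilations of $V$ converges to a nonzero stationary cone. If this cone is a plane of multiplicity one, then near $p$ the set $\operatorname{spt}V$ is a smooth embedded surface and the convergence is smooth with multiplicity one.

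**(MN) Existence** (Marques–Neves [MN]). The manifold $M$ contains infinitely many closed embedded minimal surfaces. As in [LZ], this is used only to pass from finiteness to unbounded index.

## 2. Separation of sheets

Scale the metric so that $\mathrm{Ric}\ge2$. By Myers' theorem, $\operatorname{diam}M\le\pi$. If $\Sigma$ is minimal with local unit normal $\nu$, and $f$ is a smooth function on an open subset of $M$, then

$$\Delta_\Sigma f=\operatorname{tr}_{T\Sigma}\nabla^2f=\Delta_Mf-\nabla^2f(\nu,\nu).\tag{1}$$

A **chord** of $\Sigma$ is a unit-speed geodesic $\gamma:[0,\ell]\to M$, with $\ell>0$, that starts on $\Sigma$ orthogonally and ends on $\Sigma$. It need not be minimizing or orthogonal to $\Sigma$ at its end, and it may cross $\Sigma$ on the way.

**Lemma 1 (supersolution).** *There is $\varepsilon=\varepsilon(M,g)\in(0,1)$ with the following property. Let $\gamma$ be a chord of an embedded minimal surface $\Sigma$, from $y$ to $x$, whose length satisfies*

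$$\ell\,\bigl(1+|A|(y)\bigr)\le\varepsilon .$$

*Then there is a smooth function $d>0$ near $x$, with $d(x)=\ell$, such that every $x'\in\Sigma$ near $x$ is the end of a chord of length $d(x')$, and*

$$\Delta_\Sigma\sqrt d+\sqrt d\le0\quad\text{at }x.$$

*Proof.* Let $k\ge1$ bound the absolute values of the sectional curvatures, and put $\varepsilon=1/(8k)$. Consider the surfaces parallel to a small piece of $\Sigma$ around $y$. Their shape operators $H(t)$ along $\gamma$ solve the Riccati equation

$$H'=-H^2-R(\cdot,\gamma')\gamma',\qquad \|H(0)\|\le|A|(y),\qquad \operatorname{tr}H(0)=0,$$

where $\|\cdot\|$ is the operator norm. As long as $\|H\|\le 1/(2\ell)$ on $[0,t]\subset[0,\ell]$, we have

$$\|H(t)\|\le|A|(y)+\ell\Bigl(\frac1{4\ell^2}+k\Bigr)\le\frac{3}{8\ell}.$$

By continuity, $H$ exists on all of $[0,\ell]$ and satisfies $\|H\|\le1/(2\ell)$ there. Taking the trace of the equation gives $(\operatorname{tr}H)'\le-2$, so $\operatorname{tr}H(\ell)\le-2\ell$.

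Since $H$ stays finite, $\gamma$ has no focal point. The normal exponential map is therefore a local diffeomorphism at $\ell\gamma'(0)$. For $z\in M$ near $x$, let $d(z)$ be the length of the normal vector that its local inverse assigns to $z$. This gives the required chords.

We have $|\nabla d|=1$. At $x$, the Hessian $\nabla^2d$ annihilates $\nabla d$ and equals $H(\ell)$ on $(\nabla d)^\perp$. The component of $\nu$ orthogonal to $\nabla d$ has squared length $1-\langle\nu,\nabla d\rangle^2=|\nabla^\Sigma d|^2$. So (1) gives, at $x$,

$$\Delta_\Sigma d\le-2\ell+\frac{|\nabla^\Sigma d|^2}{2\ell}.$$

Hence

$$\Delta_\Sigma\sqrt d=\frac1{2\sqrt\ell}\Bigl(\Delta_\Sigma d-\frac{|\nabla^\Sigma d|^2}{2\ell}\Bigr)\le-\sqrt\ell .\qquad\blacksquare$$

For the rest of this section, fix a nonempty finite set $S\subset M$ and put $r=\operatorname{dist}(\cdot,S)$.

**Lemma 2 (subsolution).** *There are a smooth function $G$ on $M\setminus S$ and a constant $b\ge1$ such that $|G-\log r|\le b$ and, for every minimal surface $\Sigma$,*

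$$\Delta_\Sigma G+G>0\quad\text{on }\Sigma\setminus S.$$

*Proof.* The constants $C$ below do not depend on $\Sigma$. Near $S$ we have $\nabla^2r=(g-dr\otimes dr)/r+O(r)$. By (1),

$$\Delta_\Sigma r\ge\frac1r-Cr,\qquad \Delta_\Sigma\log r=\frac{\Delta_\Sigma r}{r}-\frac{|\nabla^\Sigma r|^2}{r^2}\ge-C.$$

Take a smooth function $G_0$ on $M\setminus S$ that equals $r+\log r$ near $S$. There,

$$\Delta_\Sigma G_0+G_0\ge\frac1r+\log r-C\ge-C.$$

Away from $S$ a lower bound also holds, by (1), because $G_0$ and $\nabla^2G_0$ are bounded. Let $G$ be $G_0$ plus a large constant. $\blacksquare$

**Proposition 3 (no short chords).** *For each $\Lambda>0$ there is $c=c(M,g,S,\Lambda)\in(0,1)$ with the following property. Let $\Sigma$ be a closed embedded minimal surface, let $x_0\in\Sigma\setminus S$, and suppose that*

$$|A|\le\Lambda/r\quad\text{on }\Sigma\cap\{r\ge c\,r(x_0)\}.$$

*Then every chord ending at $x_0$ has length at least $c\,r(x_0)$.*

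*Proof.* Put

$$\delta=\frac{\varepsilon}{\pi+2\Lambda},\qquad c=\delta e^{-2b-1},\qquad s=e^{-2b-1}r(x_0),\qquad \eta=G-b-\log s .$$

Thus $\delta<1/2$ and $c\,r(x_0)=\delta s$. Since $r\le\pi$ and $b\ge1$, the constant $-b-\log s$ is nonnegative. Lemma 2 therefore gives

$$\Delta_\Sigma\eta+\eta>0,\qquad \eta\le\log(r/s),\qquad\eta(x_0)\ge1.\tag{2}$$

The positive part $\eta_+$ extends continuously by zero across $S$.

Suppose that a chord of length less than $\delta s$ ends at $x_0$. Among **all** chords $\gamma:[0,\ell]\to M$ of $\Sigma$, maximize

$$\frac{\eta_+(\gamma(\ell))}{\sqrt\ell}.$$

The maximum $m$ is attained. Indeed, $\Sigma$ is compact and embedded, so it has a tubular neighborhood, and the lengths of its chords have a positive lower bound. The quotient tends to zero uniformly as $\ell\to\infty$. Finally, the chords with length in a compact subinterval of $(0,\infty)$ form a compact set.

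By assumption, $m^2>1/(\delta s)$. Let a maximizing chord run from $y$ to $x$ and have length $\ell$. Then $\eta(x)>0$, so $r(x)>s$ by (2). Since $\log^2u\le u$ for $u\ge1$,

$$\ell<\delta s\,\eta(x)^2\le\delta s\log^2\frac{r(x)}s\le\delta\,r(x).$$

In particular $r(y)\ge r(x)/2>\delta s$, so the curvature hypothesis applies at $y$. It gives

$$\ell\,\bigl(1+|A|(y)\bigr)\le\delta\,\bigl(r(x)+2\Lambda\bigr)\le\varepsilon .$$

Let $d$ be the function from Lemma 1. By maximality, $\eta\le m\sqrt d$ on $\Sigma$ near $x$, with equality at $x$. Hence, at $x$,

$$0<\Delta_\Sigma\eta+\eta\le m\bigl(\Delta_\Sigma\sqrt d+\sqrt d\bigr)\le0,$$

a contradiction. $\blacksquare$

## 3. Curvature away from finitely many points

The index enters only through the following lemma.

**Lemma 4.** *There is $\Lambda_0=\Lambda_0(M,g)$ with the following property. If $N\ge1$ and $\Sigma$ is a closed embedded minimal surface of index at most $N$, then there are points $p_1,\dots,p_N\in M$, not necessarily distinct, such that*

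$$|A|(x)\,\operatorname{dist}\bigl(x,\{p_1,\dots,p_N\}\bigr)\le\Lambda_0\quad\text{for all }x\in\Sigma.$$

*Proof.* On the compact set $K=\{x\in\Sigma:|A|(x)\ge C_0/r_0\}$, put $\rho=C_0/|A|$. By (S), $\Sigma$ is unstable in $B_{\rho(x)}(x)$ for every $x\in K$. For $j=1,2,\dots$, let $p_j$ minimize $\rho$ on the compact set

$$K_j=\{x\in K:\operatorname{dist}(x,p_i)\ge2\rho(x)\text{ for all }i<j\},$$

and stop when this set is empty.

For $i<j$ we have $\rho(p_i)\le\rho(p_j)$, so the open balls $B_{\rho(p_j)}(p_j)$ are disjoint. Each supports a variation with negative second variation. The process therefore stops after at most $N$ points have been chosen. Add arbitrary points to make $N$.

Every $x\in K$ lies within $2\rho(x)=2C_0/|A|(x)$ of a chosen point. Outside $K$ we have $|A|<C_0/r_0$, and all distances are at most $\pi$. So we may take $\Lambda_0=\max\{2C_0,\ \pi C_0/r_0\}$. $\blacksquare$

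## 4. Proofs of the theorems

### Proof of Theorem B

Let $\Sigma_i$ have index at most $N$, where $N\ge1$. Pass to a subsequence along which the $N$ points from Lemma 4 converge. Let $S$ be the set of their limits, and put $r=\operatorname{dist}(\cdot,S)$ and $\Lambda=2\Lambda_0$.

For each $t>0$ and all large $i$, we have $|A|\le\Lambda/r$ on $\Sigma_i\cap\{r\ge t\}$. Apply this with $ct$ in place of $t$, where $c$ comes from Proposition 3. We obtain, for each $t>0$, all large $i$, and all $x\in\Sigma_i$ with $r(x)\ge t$:

$$|A|(x)\le\Lambda/r(x),\quad\text{and no chord shorter than }c\,r(x)\text{ ends at }x.\tag{3}$$

The constants $\Lambda$ and $c$ do not depend on $t$.

**Step 1: one sheet away from $S$.** Let $x\in\Sigma_i$ with $r(x)\ge2t$ and $i$ large, so that (3) holds throughout $\Sigma_i\cap B_{r(x)/2}(x)$. By the curvature bound, a neighborhood $D$ of $x$ in $\Sigma_i$ is a graph in normal coordinates at $x$. More precisely, it is the graph of a function $u$ over the closed disc of radius $2\theta r(x)$ in $T_x\Sigma_i$, with

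$$u(0)=0,\qquad Du(0)=0,\qquad |D^2u|\le C/r(x).\tag{4}$$

Here $C$ and the small constant $\theta\in(0,c/2)$ are independent of $t$, $i$ and $x$. We claim that

$$\Sigma_i\cap B_{\theta r(x)}(x)\subset D.\tag{5}$$

Suppose that $x'$ lies in the left-hand side but not in $D$. A point of $D$ nearest to $x'$ is at distance less than $\theta r(x)$ from $x'$, so it is not on $\partial D$. A shortest geodesic from that point to $x'$ is thus a chord. Its length is less than $\theta r(x)\le2\theta r(x')<c\,r(x')$, contradicting (3). This proves (5).

By (4), (5), Schauder estimates and Arzelà–Ascoli, a subsequence of $\Sigma_i$ converges smoothly with multiplicity one on compact subsets of $M\setminus S$. The limit $\Sigma'$ is a properly embedded minimal surface in $M\setminus S$, and it satisfies (4) and (5) at every one of its points.

**Step 2: bounded area.** Take a smooth function $f$ on $M$ that equals $r^2$ near $S$. By (1), there are $a,C>0$, independent of $i$, such that $\Delta_{\Sigma_i}f\ge1$ on $\{r<a\}$ and $|\Delta_{\Sigma_i}f|\le C$ everywhere. Since $\int_{\Sigma_i}\Delta_{\Sigma_i}f=0$,

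$$\operatorname{Area}\bigl(\Sigma_i\cap\{r<a\}\bigr)\le C\operatorname{Area}\bigl(\Sigma_i\cap\{r\ge a\}\bigr).$$

The right-hand side is bounded by Step 1, so the areas of the $\Sigma_i$ are bounded.

**Step 3: smooth convergence across $S$.** By (V), a further subsequence converges to a stationary varifold $V$. Outside $S$, this varifold is $\Sigma'$ with multiplicity one. Near a point of $S\setminus\operatorname{spt}V$, the surfaces $\Sigma_i$ are eventually empty.

Let $p\in S\cap\operatorname{spt}V$, and take a tangent cone of $V$ at $p$. Properties (4) and (5) are invariant under dilation about $p$. The corresponding dilations of $\Sigma'$ therefore subconverge smoothly, with multiplicity one, on compact subsets of $T_pM\setminus\{0\}$. So the cone is smooth, embedded and of multiplicity one away from its vertex.

Since the cone is minimal, its link is a disjoint union of great circles in the unit sphere. Any two great circles meet, so there is exactly one. The cone is therefore a plane of multiplicity one. By (V), $\operatorname{spt}V$ is smooth near $p$, and the convergence there is smooth with multiplicity one. $\blacksquare$

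### Proof of Theorem A

Suppose there are infinitely many distinct closed embedded minimal surfaces $\Sigma_i$ of index at most $N$. By Theorem B, after passing to a subsequence, they are normal graphs over one closed embedded minimal surface $\Sigma$:

$$\Sigma_i=\{\exp_xX_i(x):x\in\Sigma\}.$$

Here the $X_i$ are sections of the normal bundle, $X_i\not\equiv0$, and $X_i\to0$ smoothly.

Write the minimal surface equation for normal graphs as $\mathcal H(X)=0$. Since $\mathcal H(X_i)=\mathcal H(0)=0$,

$$L_iX_i=0,\qquad\text{where }L_i=\int_0^1D\mathcal H(\tau X_i)\,d\tau .$$

The coefficients of the linear elliptic operators $L_i$ converge smoothly to those of the Jacobi operator of $\Sigma$. By Schauder estimates, $X_i/\|X_i\|_{C^0}$ subconverges in $C^2$ to a Jacobi field of supremum norm one. This contradicts bumpiness.

Thus only finitely many surfaces have index at most $N$. By (MN) there are infinitely many in all, so their indices are unbounded. $\blacksquare$

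## 5. A by-product in higher dimensions

The following consequence is not needed above. I do not know an earlier proof of it.

**Corollary 5.** *Let $M^{n+1}$ be closed and connected, with positive Ricci curvature and $3\le n\le6$. The closed embedded minimal hypersurfaces of index at most $N$ have uniformly bounded volume. They form a compact set under smooth convergence with multiplicity one.*

*Proof.* Complete, connected, two-sided stable minimal hypersurfaces immersed in $\mathbb R^{n+1}$ are flat. This is proved for $n=3,4,5,6$ in [CL], [CLMS], [Ma] and the recent preprint [HLW], respectively. By the usual point-picking and rescaling argument, it implies (S) in these dimensions.

Normalize so that $\mathrm{Ric}\ge n$. Then $\mathrm{Ric}\ge2$ and $\operatorname{diam}M\le\pi$, and Sections 2 and 3 and Steps 1 and 2 apply unchanged. Hence every sequence of index at most $N$ has a subsequence of bounded volume, which proves the uniform bound. Compactness follows from [Sh, Corollary 2.6]: in these dimensions, when $\mathrm{Ric}>0$, bounds on both volume and index give smooth compactness with multiplicity one. $\blacksquare$
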